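\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\bu}{\overline{\beta}}
\newcommand{\bl}{\underline{\beta}}

\begin{document}

\title{\bf Optimal Honest Confidence Sets in Nonparametric IV Regression under a Source Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how narrow an honest uniform confidence set can be in the nonparametric IV model of \cite{babii}, with $p$ regressors, $q$ instruments, a source condition of order $\beta$, an $s$-H\"older joint density, and a $t$-H\"older structural function. We construct a set that has no coverage error at any sample size, and we prove a lower bound that matches its diameter, including the logarithmic factor. The resulting formula holds for all $\beta$ and $t$ if and only if $s\geq\max\{q/2,(p+q)/4\}$. This range contains every case covered by Babii's theorem, whose sets are wider by a power of the sample size. When $q\leq p$ and no separate smoothness is imposed on the structural function, we find the optimal exponent for every $s>0$.
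\end{abstract}

\noindent\textbf{JEL classification:} C14, C36

\section{Introduction}
This paper finds the smallest diameter of an honest uniform confidence set for the function $\varphi$ in the nonparametric instrumental variable (NPIV) model
\begin{equation}\label{eq:model}
Y=\varphi(Z)+U,\qquad \E[U|W]=0,\qquad Z\in[0,1]^p,\quad W\in[0,1]^q,
\end{equation}
when the ill-posedness is restricted by a source condition. Let $T$ be the integral operator whose kernel is the joint density $f$ of $(Z,W)$. \cite{babii} studies models in which $\varphi=(T^*T)^\beta T^*\psi$ with $\psi$ bounded in $L_2$, the density $f$ is $s$-H\"older, and $\varphi$ is $t$-H\"older. His Theorems 3.1 and 3.2 give asymptotically honest sets around the Tikhonov estimator of \cite{dffr}. With regularization parameter $\alpha_n$ and bandwidth $h_n$, the better of his two diameters is of order $1/(\alpha_n\sqrt{nh_n^q})$.

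His tuning conditions require $h_n^{s-q/2}\ll\alpha_n\ll h_n^p$, $nh_n^t\to0$, and $\alpha_n^2nh_n^{2q}\to\infty$. They can therefore be met only if $s>p+q/2$ and $t>2(p+q)$. They also require undersmoothing, which keeps the diameter above $n^{-b/(2b+2)}\geq n^{-1/4}$, where $b=\min\{\beta,1\}$.

The source condition already makes $\varphi$ an $s$-H\"older function, so we may take $t\geq s$. We show that the optimal diameter is
\begin{equation}\label{eq:rate}
\rho_n=\left(\frac{\log n}{n}\right)^{a_t}+\left(\frac{\log n}{n}\right)^{\eta/(2\beta+2)},
\end{equation}
where
\[
a_x=\frac{x}{2x+p},\qquad \eta=\max\{\beta+a_s,\;(2\beta+1)a_t\}.
\]
This formula is correct for all $\beta>0$ and $t\geq s$ exactly when $s\geq\max\{q/2,(p+q)/4\}$. Throughout the range of \cite{babii} we have $a_t>2/5$ and $\eta>\beta$, so the gain is a power of $n$. For example, if $p=q=\beta=1$, $s=2$, and $t=6$, the tuning suggested there gives diameter $n^{-3/20}$, while $\rho_n\asymp(\log n/n)^{7/20}$. Our set has at least the nominal coverage for every $n$. It needs no completeness condition, no bound on $|U|$, and no lower bound on the density or on the error variance.

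The gain has two sources. First, the smoothness of $f$ limits how sharply a singular function of $T$ can be peaked. This reduces both the bias and the variance in the supremum norm. Second, we do not plug an estimate of $T$ into the Tikhonov formula. We solve the population equations by an iteration that uses new observations at every step, which removes the nonlinear bias due to the estimated operator.

\paragraph*{Contribution and related literature.} Besides \cite{babii}, the closest work is \cite{bf}. They bound the uniform risk of spectral estimators under source conditions, without completeness, and leave open whether their NPIV rates are minimax. In the form that \cite{babii} quotes for the present class, their bound is at least of order $n^{-\beta/(2\beta+2)}+n^{-s/(2s+p+q)}$. Our results also apply to the uniform risk and show that this bound is not optimal.

Uniform bands for sieve estimators are due to \cite{hl} and \cite{cc}. The latter paper obtains minimax uniform rates, and \cite{cck} make the rates and the bands adaptive. These rates are expressed through a degree of ill-posedness relative to a fixed sieve, which the source class does not control. \cite{lsv} give bootstrap sets for kernel IV regression under spectral decay, link, and instrument strength conditions. Their sets are sharp in a reproducing kernel norm and yield bands by embedding. Minimax results in $L_2$ include \cite{hh}, \cite{cr}, and \cite{hls}.

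Several of our tools are borrowed. Iterated Tikhonov regularization is classical, see \cite{ehn}, and is used for inference on functionals by \cite{bennett}. Our bias correction and our truncation of pairs of frequencies follow the ideas behind the higher-order influence functions of \cite{robins08}. The median of independent estimates goes back to \cite{ny}. The lower bounds use the testing argument of \cite{low}, random-sign priors as in \cite{robins09}, and the information-percolation method of \cite{ab} and \cite{pw}.

Section~\ref{sec:honest} defines the optimality criterion. Section~\ref{sec:npiv} contains the construction and the results, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\paragraph{Notation.} We write $\|.\|$ for the $L_2$ norm under the Lebesgue measure and for the operator norm, and $\|X\|_{2,\infty}=\sup_{\|v\|\leq1}\|Xv\|_\infty$. Let $\lfloor s\rfloor$ be the largest integer strictly below $s$. The ball $C^s_M$ consists of functions whose derivatives up to order $\lfloor s\rfloor$ are bounded by $M$, those of order $\lfloor s\rfloor$ being $(s-\lfloor s\rfloor)$-H\"older with constant $M$. Constants in $\lesssim$ and $\asymp$ depend neither on $n$ nor on the distribution in the class. The symbols $\wedge$ and $\vee$ denote the minimum and the maximum, and
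\[
A=\frac{p}{2s},\qquad B=\frac{q}{2s},\qquad \bl=\beta\wedge\tfrac12,\qquad \bu=\beta\vee\tfrac12 .
\]
Note that $2\bl\,\bu=\beta$ and $2a_s(1+A)=1$.

\section{Honest uniform confidence sets}\label{sec:honest}
A confidence set $C_n$ is a random family of intervals $C_n(z)$, $z\in[0,1]^p$. Its diameter $|C_n|_\infty$ is the supremum of their lengths, and $\varphi\in C_n$ means that $\varphi(z)\in C_n(z)$ for all $z$. Fix $\gamma\in(0,1/2)$. We call $C_n$ honest over a class $\Pc$ if $\inf_{P\in\Pc}\Pr(\varphi\in C_n)\geq1-\gamma$. The optimal diameter is
\[
R_n(\Pc)=\inf_{C_n\text{ honest over }\Pc}\;\sup_{P\in\Pc}\E_P|C_n|_\infty .
\]
Our lower bounds hold for every $\gamma<1/2$, so they also apply to sets with a vanishing coverage error. They apply to estimation as well, because an estimator with uniform risk at most $R$ gives an honest set of diameter $2R/\gamma$.

\section{Nonparametric IV}\label{sec:npiv}
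\subsection{The model}
Put $(Ty)(w)=\int y(z)f(z,w)\dx z$ and $r(w)=\E[Y|W=w]f_W(w)$. Then Eq.~\ref{eq:model} gives $r=T\varphi$. Fix $\beta>0$, $t\geq s>0$, and $M\geq4$. The class $\Pc$ consists of all distributions that satisfy the following assumption.

\begin{assumption}\label{as:model}
(i) The data are an i.i.d.\ sample of size $n$ from Eq.~\ref{eq:model}, and $\E[U^2|W]\leq M$; (ii) $f\in C^s_M$; (iii) $\varphi\in C^t_M$ and $\varphi=(T^*T)^\beta T^*\psi$ with $\|\psi\|\leq M$.
\end{assumption}

By (iii), $\varphi$ is orthogonal to the null space of $T$, and so it is identified. Since $T^*x\in C^s_{M\|x\|}$, the case $t=s$ amounts, up to the value of the radius, to imposing no separate smoothness on $\varphi$.

Let $\Pc_0\subset\Pc$ be the subclass in which $T$ is one-to-one, $1/2\leq f\leq2$, $|U|\leq2$, and $\E[U^2|W]\geq1/2$. Its members satisfy all distributional assumptions of \cite{babii}. We prove upper bounds over $\Pc$ and lower bounds over $\Pc_0$.

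\subsection{Ill-posedness and regularization bias}
Let $\Pi_j$ be the orthogonal projection onto functions that are polynomials of degree at most $\lceil t\rceil$ in each coordinate on every dyadic cube of side $2^{-j}$ in $[0,1]^p$. Define $Q_k$ in the same way on $[0,1]^q$, and put $D_k=Q_k-Q_{k-1}$ with $Q_{-1}=0$. The kernel $\Pi_j(z,.)$ is supported on one cube and is $O(2^{pj})$, and similarly for $Q_k$. By Taylor's theorem, $\|\varphi-\Pi_j\varphi\|_\infty\lesssim2^{-tj}$ and
\begin{equation}\label{eq:approx}
\|(I-\Pi_j)T^*\|_{2,\infty}\lesssim2^{-sj},\qquad \|(I-Q_k)T\|\lesssim2^{-sk}.
\end{equation}

For $\alpha\in(0,1]$, let $\bar k$ be the smallest integer with $2^{-s\bar k}\leq\alpha^{\bu}$. Put $Q=Q_{\bar k}$, let $V$ be its range, and let $S=QTT^*Q$. With $m=\lceil\beta\rceil+1$, define the population Tikhonov iterates $\chi_\nu\in V$ by
\begin{equation}\label{eq:tikh}
\chi_0=0,\qquad (S+\alpha I)\chi_\nu=Qr+\alpha\chi_{\nu-1},\qquad \nu=1,\dots,m.
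\end{equation}
For $\ell\in L_2[0,1]^p$, put $\lambda(\ell)=\|T\ell\|\wedge\alpha^{1/2}\|\ell\|$.

\begin{proposition}\label{prop:bias}
Under Assumption~\ref{as:model}, for all $\ell$, $\nu\leq m$, and $k\leq\bar k$,
\[
|\langle\ell,\varphi-T^*\chi_m\rangle|\lesssim\alpha^\beta\lambda(\ell),\qquad \|D_k\chi_\nu\|\lesssim2^{-2\bl sk}.
\]
\end{proposition}

We will split a point evaluation into low and high frequencies and use a different term of $\lambda$ for each part. This gives a uniform bias of order $\alpha^{\beta+a_s}$, in place of $\alpha^{\beta\wedge1}$ in \citet[Proposition 3.1]{babii}.

\subsection{Honest confidence sets}
The construction depends on an exponent $\kappa$, a number $\vartheta\in(0,1)$, and an integer $K$. Split the sample into $G=\lceil12\log n\rceil$ groups, and split each group into $2mK+3$ folds. All folds have the same size $N$, taken as large as possible, so that $N\asymp n/\log n$. Put
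\[
\alpha=N^{-1/\kappa},\qquad \Gamma=N^{-a_t}+\alpha^\eta,\qquad d_k=2^{-2\vartheta\bl sk}.
\]
For $0\leq k\leq\bar k$, let $j_k$, $l_k'$, and $\bar l$ be the smallest nonnegative integers such that
\[
2^{-2sj_k}d_k\leq\alpha^{\beta+1},\qquad 2^{-sl_k'}d_k\leq\Gamma,\qquad 2^{-t\bar l}\leq\Gamma,
\]
and put $l_k=l_k'\wedge\bar l$. Thus higher frequencies of $W$ are paired with coarser resolutions of $Z$. All sums over $k$ in the construction and its analysis run from $0$ to $\bar k$.

A fold defines $\hat T$ and $\hat r\in V$ through the sample moments
\[
\langle x,\hat Ty\rangle=\frac1N\sum_ix(W_i)y(Z_i),\qquad \langle x,\hat r\rangle=\frac1N\sum_iY_ix(W_i),
\]
for $x\in V$ and piecewise polynomial $y$. A prime indicates a second fold. Within each group, carry out the following steps, using new folds at every step and every iteration.
\begin{enumerate}
\item Put $\hat S_0=Q\hat T\Pi_{j_{\bar k}}\hat T'^*Q$, and let $\hat R$ be the Moore--Penrose inverse of $\hat S_0+\alpha I$ on $V$.
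\item Set $\hat\chi_0=0$. For $\nu=1,\dots,m$, start from $x_0=0$, iterate
\[
x_{i+1}=x_i+\hat R\left\{\hat r+\alpha\hat\chi_{\nu-1}-(\hat S+\alpha I)x_i\right\},\qquad \hat S=\sum_kQ\hat T\Pi_{j_k}\hat T'^*D_k,
\]
and set $\hat\chi_\nu=x_K$.
\item Put $\tilde\varphi=\sum_k\Pi_{l_k}\hat T^*D_k\hat\chi_m$.
\end{enumerate}
In every dyadic cube of side $2^{-\bar l}$, take an equispaced interior grid of $(\lceil t\rceil+1)^p$ nodes. At each node compute the median of the $G$ values of $\tilde\varphi$. Interpolate the medians by an element of the range of $\Pi_{\bar l}$, and truncate it to $[-M,M]$. Call the result $\hat\varphi$, with $\hat\varphi=0$ if $N=0$. The confidence set is
\[
C_n(z)=\left[\hat\varphi(z)-C_0\rho_n(\kappa),\;\hat\varphi(z)+C_0\rho_n(\kappa)\right],\quad
\rho_n(\kappa)=\left(\frac{\log n}{n}\right)^{a_t}+\left(\frac{\log n}{n}\right)^{\eta/\kappa}.
\]

\begin{assumption}\label{as:tuning}
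(i) $\kappa\geq(\beta+1)\max\{2,1+A/2\}$; (ii) $\kappa>1+2\bu B$ and $\kappa>1+A/2+\bu B$; (iii) either $\kappa>1+2\beta A$ or $\bu B\leq\beta$.
\end{assumption}

This assumption holds for all large $\kappa$, so it does not restrict the model.

\begin{theorem}\label{thm:upper}
Suppose that $\kappa$ satisfies Assumption~\ref{as:tuning}. Then there are $\vartheta$ and $K$, depending only on $(\beta,s,p,q,\kappa)$, and $C_0$, depending also on $(t,M,\gamma)$, such that for every $n\geq2$
\[
\inf_{P\in\Pc}\Pr(\varphi\in C_n)\geq1-(\gamma\wedge n^{-1}),\qquad |C_n|_\infty=2C_0\rho_n(\kappa).
\]
Moreover, $\sup_{P\in\Pc}\E_P\|\hat\varphi-\varphi\|_\infty\lesssim\rho_n(\kappa)$.
\end{theorem}

If $M$ is unknown, one can omit the truncation and replace $C_0$ by any diverging sequence. The set then remains asymptotically honest.

\subsection{Optimal diameters}
The rate in Eq.~\ref{eq:rate} is $\rho_n=\rho_n(2\beta+2)$. For rough densities three more exponents matter:
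\[
\kappa_1=\beta+\frac{3+B}{2},\qquad \kappa_2=(\beta+1)\left(1+\frac A2\right),\qquad \kappa_3=1+\frac{A+B}{2}.
\]
They come from components of $f$ that oscillate with unknown signs in $w$, in $z$, and in both variables, respectively.

\begin{theorem}\label{thm:lower}
For all $\beta>0$ and $t\geq s>0$, as $n\to\infty$,
\[
\text{(i) } R_n(\Pc_0)\gtrsim\rho_n,\qquad \text{(ii) } R_n(\Pc_0)\gtrsim n^{-\eta/\kappa_1}.
\]
If $t=s$, then also
\[
\text{(iii) } R_n(\Pc_0)\gtrsim n^{-\eta/\kappa_2},\qquad \text{(iv) } R_n(\Pc_0)\geq n^{-\eta/\kappa_3-o(1)}.
\]
\end{theorem}

The proof of (i) bounds the expected diameter at models with constant $\varphi$ that belong to $\Pc_0$ for every $\beta$ and $t$. Hence no honest set can shrink faster uniformly over a subclass with larger $\beta$ or $t$. The two theorems combine into our main result.

\begin{theorem}\label{thm:main}
Let $R_n$ denote either $R_n(\Pc)$ or $R_n(\Pc_0)$, and put $s_*=\max\{q/2,(p+q)/4\}$.
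\begin{enumerate}
\item[(i)] If $s\geq s_*$, then $R_n\asymp\rho_n$ for all $\beta>0$ and $t\geq s$, and the set $C_n$ with $\kappa=2\beta+2$ attains this order. If $s<s_*$, then $R_n/\rho_n$ grows at least like a power of $n$ for $t=s$ and all small $\beta$.
\item[(ii)] Let $p\leq q$ and $\beta\leq1/2$. If $s>q/(4\beta+2)$, then $R_n\asymp\rho_n$ for all $t\geq s$. If $s<q/(4\beta+2)$, then $R_n/\rho_n$ grows at least like a power of $n$ for all large $t$.
\item[(iii)] Let $q\leq p$ and $t=s$. Then for all $\beta>0$ and $s>0$,
\[
\lim_{n\to\infty}\frac{\log(1/R_n)}{\log n}=\min\left\{a_s,\;\frac{\beta+a_s}{\max\{2\beta+2,\kappa_2,\kappa_3\}}\right\}.
\]
For $p=q$ this limit equals $\min\left\{a_s,\;\frac{\beta+a_s}{2\beta+2},\;2a_s(\beta+a_s)\right\}$.
\end{enumerate}
\end{theorem}

The rate $\rho_n$ has three regimes, and all of them occur. For large $t$ the exponent is $a_t(2\beta+1)/(2\beta+2)$. For $t=s$ and small $\beta$ it is $(\beta+a_s)/(2\beta+2)$. For large $\beta$ it is $a_t$, so that the set is as narrow as in a regression without endogeneity.

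\section{Conclusions}\label{sec:concl}
We have found the optimal diameter of honest uniform confidence sets over the source class, together with the exact range of $s$ in which one formula holds for all $\beta$ and $t$. Two questions remain. For $s<s_*$ with $q>p$ or $t>s$, our upper and lower bounds do not always match. Also, the set is optimal in order only: its radius is calibrated to the worst model in the class, and its coverage is conservative.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{A.\arabic{section}}
\begin{center}{\LARGE\textbf{APPENDIX}}\end{center}

\section{Coverage of the confidence set}
Put $\epsilon=N^{-1/2}$, $\Delta=\hat T-T$, $\Delta'=\hat T'-T$, and $H=(S+\alpha I)^{1/2}$ on $V$. Then $\|H^{-1}\|\leq\alpha^{-1/2}$ and $\|T^*H^{-1}\|\leq1$. Since $f$ and $\E[Y^2|W]$ are bounded, for nonrandom $x\in V$ and $y$,
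\begin{equation}\label{eq:var}
\E\langle x,\Delta y\rangle^2\lesssim\epsilon^2\|x\|^2\|y\|^2,\qquad \E\langle x,\hat r-Qr\rangle^2\lesssim\epsilon^2\|x\|^2 .
\end{equation}
Summing the first bound over an orthonormal basis gives $\E\|\Pi_j\Delta^*x\|^2\lesssim\epsilon^22^{pj}\|x\|^2$.

The first lemma collects what we need from the tuning parameters.

\begin{lemma}\label{lem:tuning}
Under Assumption~\ref{as:tuning}, there are $\vartheta\in(0,1)$ and $c>0$ such that
\begin{gather}
\epsilon+\sum_k\left(2^{-2sj_k}+\epsilon^22^{pj_k/2}\right)2^{-2\bl sk}\lesssim\alpha^{\beta+1},\label{eq:T1}\\
\epsilon\alpha^{-1/2}2^{q\bar k/2}+\alpha^{-1}\sum_k\left(2^{-2sj_k}+\epsilon^22^{(pj_k+qk)/2}\right)\lesssim N^{-c},\label{eq:T2}\\
\epsilon2^{p\bar l/2}+\left(\alpha^{\beta+1/2}2^{p\bar l/2}\wedge\alpha^{\beta+a_s}\right)+\epsilon\alpha^\beta\sum_k2^{(pl_k+qk)/2}+\sum_{k:\,l_k<\bar l}2^{-sl_k-2\bl sk}\lesssim\Gamma.\label{eq:T3}
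\end{gather}
\end{lemma}
\begin{proof}
We have $\epsilon^2=\alpha^\kappa$, $\sum_k2^{-2\bl sk}/d_k\lesssim1$, and
\[
2^{q\bar k/2}\asymp\alpha^{-\bu B},\quad d_{\bar k}\asymp\alpha^{\vartheta\beta},\quad 2^{-2sj_k}\asymp\alpha^{\beta+1}/d_k,\quad 2^{pj_k/2}\asymp(d_k\alpha^{-\beta-1})^{A/2}.
\]
So Eq.~\ref{eq:T1} follows from Assumption~\ref{as:tuning}(i).

In Eq.~\ref{eq:T2}, each of the two summands is comparable to a geometric sequence in $k$, and $\bar k\lesssim\log N$. It is therefore enough to inspect the first term and the summands at $k=0$ and $k=\bar k$. These are powers of $\alpha$ with exponents
\[
\frac{\kappa-1-2\bu B}{2},\quad \beta,\quad (1-\vartheta)\beta,\quad \kappa-1-\frac{A(\beta+1)}{2},\quad \kappa-1-\frac A2-\bu B-\frac{(1-\vartheta)A\beta}{2}.
\]
By (i) and (ii), all are positive when $\vartheta$ is close to $1$.

In Eq.~\ref{eq:T3}, the last term is $O(\Gamma)$ by the definition of $l_k'$. Since $2^{p\bar l/2}\lesssim\Gamma^{1-1/(2a_t)}$ and $\epsilon\leq\Gamma^{1/(2a_t)}$, so is the first. If $\eta=(2\beta+1)a_t$, the same argument gives $\alpha^{\beta+1/2}2^{p\bar l/2}\lesssim\Gamma$. This bounds the second term, and also the third, because $\epsilon2^{q\bar k/2}\lesssim\alpha^{1/2}$.

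Now let $\eta=\beta+a_s$. The second term is at most $\Gamma$. If $\bu B\leq\beta$, the third is bounded by a multiple of the first. Otherwise $\kappa>1+2\beta A$. Use $2^{pl_k/2}\lesssim(d_k\alpha^{-\beta-a_s})^A$ and $Aa_s=1/2-a_s$. The summands of the third term, divided by $\alpha^{\beta+a_s}$, are bounded by a geometric sequence whose end values are powers of $\alpha$ with exponents
\[
\frac{\kappa-1-2\beta A}{2}\qquad\text{and}\qquad\frac{\kappa-1-2\bu B}{2}-(1-\vartheta)A\beta .
\]
Both are positive when $\vartheta$ is close to $1$.
\end{proof}

Fix these $\vartheta$ and $c$, and take $K=\lceil1/c\rceil$.

\begin{lemma}\label{lem:precond}
The event $\Omega=\{\|H^{-1}(\hat S_0-S)H^{-1}\|\leq N^{-c/2}\}$ has probability tending to one, uniformly over $\Pc$.
\end{lemma}
\begin{proof}
We use the matrix Bernstein inequality \citep[Corollary 6.2.1]{tropp}. If $\Xi_i$ are i.i.d.\ matrices of size $n_1\times n_2$ with $\|\Xi_i\|\leq b$ and $\|\E\Xi_i\Xi_i^*\|\vee\|\E\Xi_i^*\Xi_i\|\leq v$, then
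\[
\E\Big\|\frac1N\sum_{i=1}^N\Xi_i-\E\Xi_1\Big\|\lesssim(\epsilon\sqrt v+\epsilon^2b)\log(n_1+n_2).
\]
Write $j=j_{\bar k}$, $J=2^{q\bar k}$, and $J'=2^{pj}$. By Eq.~\ref{eq:T2}, $J\lesssim N$ and $J'\lesssim N^2$.

Let $X$ be a nonrandom linear map from $V$ into the range of $\Pi_j$. In an orthonormal basis $(e_a)$ of $V$, the operator $Q\hat TX$ is the average of the matrices with entries $e_a(W_i)(Xe_{a'})(Z_i)$. For these matrices $b\lesssim\sqrt J\|X\|_{2,\infty}$ and, since $f\leq M$, $v\lesssim J\|X\|^2$. Hence
\begin{equation}\label{eq:bern}
\E\|Q\Delta X\|\lesssim\sqrt J\left(\epsilon\|X\|+\epsilon^2\|X\|_{2,\infty}\right)\log N.
\end{equation}
Decompose
\[
\hat S_0-S=-QT(I-\Pi_j)T^*Q+Q\Delta\Pi_jT^*Q+QT\Pi_j\Delta'^*Q+Q\Delta\Pi_j\Delta'^*Q,
\]
and multiply by $H^{-1}$ on both sides. The first term is then $O(\alpha^{-1}2^{-2sj})$. For the second, take $X=\Pi_jT^*H^{-1}$, so that $\|X\|\leq1$ and $\|X\|_{2,\infty}\lesssim\alpha^{-1/2}\leq1/\epsilon$. Its expected norm is $O(\epsilon\sqrt{J/\alpha}\log N)$. The third term has the distribution of the adjoint of the second.

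For the fourth, condition on $X=\Pi_j\Delta'^*Q$. Bernstein's inequality with $v\lesssim J+J'$ and $b\lesssim\sqrt{JJ'}$ gives $\E\|X\|\lesssim\epsilon\sqrt{J+J'}\log N$. Let $N_*$ be the largest number of the $Z_i$ of the second fold in one dyadic cube of side $2^{-j}$. Then $\|X\|_{2,\infty}\lesssim1+\epsilon^2J'\sqrt JN_*$, and the binomial moment generating function gives $\E N_*\lesssim N/J'+\log N$. By Eq.~\ref{eq:bern}, the expected norm of the fourth term is at most a multiple of
\[
\alpha^{-1}\left(\epsilon^2J+\epsilon^2\sqrt{JJ'}+\epsilon^4JJ'\right)\log^2N .
\]
By Eq.~\ref{eq:T2}, the four bounds add up to $O(N^{-c}\log^2N)$. Markov's inequality completes the proof.
\end{proof}

From now on we take $n$ large and condition on the folds of Step 1, assuming that $\Omega$ holds. Then $\tilde R=H\hat RH$ satisfies $\|\tilde R\|\leq2$ and $\|I-\tilde R\|\leq2N^{-c/2}$. For a random element $x$ of $V$, define the norm
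\[
[x]=\sup_{\|v\|\leq1}\left(\E\langle v,x\rangle^2\right)^{1/2}.
\]
It satisfies $[Xx]\leq\|X\|[x]$ for nonrandom $X$, and
\begin{equation}\label{eq:dim}
\E\|Hx\|^2\lesssim2^{q\bar k}[Hx]^2,\qquad \E\|D_kx\|^2\lesssim2^{qk}\alpha^{-1}[Hx]^2 .
\end{equation}

\begin{lemma}\label{lem:iter}
$[H(\hat\chi_m-\chi_m)]\lesssim\alpha^{\beta+1/2}$.
\end{lemma}
\begin{proof}
Let $\bar S=\E\hat S=S-\sum_kQT(I-\Pi_{j_k})T^*D_k$. By Eq.~\ref{eq:approx},
\begin{equation}\label{eq:Sbias}
\|H^{-1}(\bar S-S)x\|\lesssim\alpha^{-1/2}\sum_k2^{-2sj_k}\|D_kx\| .
\end{equation}
For nonrandom $x\in V$,
\[
(\hat S-\bar S)x=Q\Delta\sum_k\Pi_{j_k}T^*D_kx+\sum_kQT\Pi_{j_k}\Delta'^*D_kx+\sum_kQ\Delta\Pi_{j_k}\Delta'^*D_kx .
\]
By Eq.~\ref{eq:approx}, the Cauchy--Schwarz inequality, and Eq.~\ref{eq:T2},
\[
\Big\|\sum_k\Pi_{j_k}T^*D_kx\Big\|\lesssim\|T^*x\|+\Big(\sum_k2^{-2sj_k}\Big)^{1/2}\|x\|\lesssim\|Hx\|.
\]
Pair the three terms with $H^{-1}v$ for a unit vector $v$, and apply Eq.~\ref{eq:var}. Use $\|T^*H^{-1}v\|\leq1$ in the second term, and condition on $\Delta'$ in the third. This gives
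\begin{equation}\label{eq:Snoise}
[H^{-1}(\hat S-\bar S)x]\lesssim\epsilon\alpha^{-1/2}\|Hx\|+\sum_k\left(\epsilon+\epsilon^2\alpha^{-1/2}2^{pj_k/2}\right)\|D_kx\| .
\end{equation}
If $x$ is random and independent of $\hat S$, the same bound holds with each norm replaced by its root mean square.

We draw two conclusions from Eqs.~\ref{eq:Sbias} and \ref{eq:Snoise}. By Proposition~\ref{prop:bias} and Eq.~\ref{eq:T1},
\[
[H^{-1}(\hat S-S)\chi_\nu]\lesssim\alpha^{\beta+1/2}.
\]
By Eq.~\ref{eq:T2} we have $\|H^{-1}(\bar S-S)H^{-1}\|\lesssim N^{-c}$. Together with Eqs.~\ref{eq:dim} and \ref{eq:T2}, this yields, for $x$ independent of $\hat S$,
\[
[H^{-1}(\hat S-S)x]\lesssim N^{-c}[Hx].
\]

Now put $e_i=x_i-\chi_\nu$. By Eq.~\ref{eq:tikh},
\[
He_{i+1}=(I-\tilde R)He_i+\tilde RH^{-1}\left\{\hat r-Qr+\alpha(\hat\chi_{\nu-1}-\chi_{\nu-1})-(\hat S-S)(\chi_\nu+e_i)\right\}.
\]
The error $e_i$ is independent of the current $\hat S$. Also $\|\alpha H^{-2}\|\leq1$, and $[H^{-1}(\hat r-Qr)]\lesssim\epsilon\alpha^{-1/2}\leq\alpha^{\beta+1/2}$. Therefore
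\[
[He_{i+1}]\lesssim N^{-c/2}[He_i]+\alpha^{\beta+1/2}+[H(\hat\chi_{\nu-1}-\chi_{\nu-1})].
\]
Since $[He_0]\lesssim1$ and $N^{-cK/2}\leq\epsilon\leq\alpha^{\beta+1}$, after $K$ steps
\[
[H(\hat\chi_\nu-\chi_\nu)]\lesssim\alpha^{\beta+1/2}+[H(\hat\chi_{\nu-1}-\chi_{\nu-1})].
\]
Induction on $\nu$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Decompose
\[
\tilde\varphi-\Pi_{\bar l}\varphi=\sum_k\Pi_{l_k}\Delta^*D_k\hat\chi_m-\sum_k(\Pi_{\bar l}-\Pi_{l_k})T^*D_k\hat\chi_m+\Pi_{\bar l}(T^*\hat\chi_m-\varphi).
\]
We bound the root mean square of each term at a fixed point $z$. We use $\|\Pi_j(z,.)\|\lesssim2^{pj/2}$ and, by Eq.~\ref{eq:approx}, $\|T(\Pi_{\bar l}-\Pi_j)(z,.)\|\lesssim2^{-sj}$ for $j\leq\bar l$.

By Eqs.~\ref{eq:var} and \ref{eq:dim}, Proposition~\ref{prop:bias}, and Lemma~\ref{lem:iter}, the first term contributes at most a multiple of
\[
\epsilon\sum_k2^{pl_k/2}\left(2^{-2\bl sk}+2^{qk/2}\alpha^\beta\right).
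\]
Since $[D_k\hat\chi_m]\lesssim2^{-2\bl sk}+\alpha^\beta\lesssim2^{-2\bl sk}$, the second contributes at most a multiple of $\sum_{k:\,l_k<\bar l}2^{-sl_k-2\bl sk}$.

For the third, note that $\|H^{-1}QT\ell\|\leq\alpha^{-1/2}\lambda(\ell)$. Proposition~\ref{prop:bias} and Lemma~\ref{lem:iter} thus give
\[
\left(\E\langle\ell,T^*\hat\chi_m-\varphi\rangle^2\right)^{1/2}\lesssim\alpha^\beta\lambda(\ell).
\]
Choose $j_*$ with $2^{-(2s+p)j_*}\asymp\alpha$, so that $\alpha^{1/2}2^{pj_*/2}\asymp2^{-sj_*}\asymp\alpha^{a_s}$. Apply the last display to $\ell=\Pi_j(z,.)$ and to $\ell=(\Pi_{\bar l}-\Pi_j)(z,.)$, with $j=j_*\wedge\bar l$. The third term contributes at most a multiple of $\alpha^{\beta+1/2}2^{p\bar l/2}\wedge\alpha^{\beta+a_s}$.

By Eq.~\ref{eq:T3}, the total is $O(\Gamma)$. Chebyshev's inequality and Lemma~\ref{lem:precond} give a constant $C$ such that, unconditionally and for large $n$,
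\[
\Pr\left(|\tilde\varphi(z)-\Pi_{\bar l}\varphi(z)|>C\Gamma\right)\leq1/8 .
\]
By Hoeffding's inequality, the median over the groups violates this bound with probability at most $e^{-G/4}\leq n^{-3}$. By Eq.~\ref{eq:T3} there are $O(N)$ nodes. So for large $n$, with probability at least $1-1/n$, the bound holds at all of them.

The norm of interpolation on a cube does not depend on the size of the cube, and $\|\varphi-\Pi_{\bar l}\varphi\|_\infty\lesssim\Gamma$. Truncation does not increase the error. On the same event, therefore, $\|\hat\varphi-\varphi\|_\infty\lesssim\Gamma\asymp\rho_n(\kappa)$. This proves the coverage for all $n$ above some $n_0\geq1/\gamma$. For $n\leq n_0$, enlarge $C_0$ until $C_0\rho_n(\kappa)\geq2M$. The risk bound follows because $\|\hat\varphi-\varphi\|_\infty\leq2M$.
\end{proof}

\section{Lower bounds}
Call $(f,\varphi,\mu)$ a \emph{test model} if
\begin{itemize}
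\item $f$ is an infinitely differentiable density, $f-1\in C^s_{1/4}$, and $T$ has finite rank;
\item $\varphi$ satisfies Assumption~\ref{as:model}(iii) and $\|\varphi\|_\infty\leq1/4$;
\item $|\mu|\leq1/2$ and $\int\mu(z,.)f(z,.)\dx z=T\varphi$.
\end{itemize}
It defines a distribution with $Y\in\{-1,1\}$ and $\E[Y|Z,W]=\mu(Z,W)$. Under this distribution $\E[U|W]=0$ and $3/4\leq|U|\leq5/4$.

\begin{lemma}\label{lem:test}
Take two finitely supported priors on test models. Suppose that $\|\varphi-\varphi'\|_\infty\geq x$ whenever $\varphi$ comes from the first prior and $\varphi'$ from the second. Let $\mathrm{TV}$ be the total variation distance between the two mixture laws of the sample. Then $R_n(\Pc_0)\geq x(1-2\gamma-\mathrm{TV})$.
\end{lemma}
\begin{proof}
We first show that each test model is a total variation limit of members of $\Pc_0$ with the same $\varphi$. Project the polynomials onto the null space of $T$ and orthonormalize them. This gives a smooth orthonormal basis $(v_i)$ of that space. Choose smooth orthonormal $(u_i)$ orthogonal to the constants and to the range of $T$. Replace $f$ by $f'=f+\sum_ic_iv_i(z)u_i(w)$ and $\mu$ by $\mu f/f'$. Here $c_i>0$ are chosen so that the series is arbitrarily small in the H\"older norm. The new operator is one-to-one and is the orthogonal direct sum of $T$ and the added part. We may take $\psi$ in the range of $T$, so $T\varphi$ and the source representation are unchanged.

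A set that is honest over $\Pc_0$ is therefore honest over test models. Consider the event that $C_n$ contains some $\varphi$ from the first prior and that $|C_n|_\infty<x$. It has probability at most $\gamma$ under the second mixture, and so at most $\gamma+\mathrm{TV}$ under the first. Hence $\Pr(|C_n|_\infty\geq x)\geq1-2\gamma-\mathrm{TV}$ under some model in the first prior. Approximate that model within $\Pc_0$.
\end{proof}

A \emph{bump of scale $h$} in dimension $d$ is a translate of $h^{-d/2}\phi(./h)$, where $\phi$ is a fixed smooth function supported in $(0,1)^d$ with $\int\phi=0$ and $\|\phi\|=1$. A signed sum of bumps supported in disjoint cubes has $x$-H\"older norm $O(h^{-d/2-x})$. For small $\sigma$ put
\[
h_\sigma=\sigma^{1/(s+p/2)}\vee\sigma^{(2\beta+1)/(t+p/2)}.
\]
If $v$ is a bump of scale $h_\sigma$ in dimension $p$, then $\sigma v$ has bounded $s$-H\"older norm, $\sigma^{2\beta+1}v$ has bounded $t$-H\"older norm, and
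\begin{equation}\label{eq:height}
\sigma^{2\beta+1}\|v\|_\infty\asymp\sigma^{2\eta}.
\end{equation}
Below, $c>0$ is a small constant and $c'>0$ is small relative to $c$. With these choices all models that we construct are test models for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Put $\epsilon_n=(\log n/n)^{1/2}$. In both constructions $v_1,\dots,v_J$ are disjoint bumps of scale $h$ in $[0,1]^p$, with $J\asymp1/h$. The first prior is a single model and the second is uniform on $J$ models.

First let $h=\epsilon_n^{1/(t+p/2)}$ and $\delta=c\epsilon_n$. The single model has $f=1$ and $\varphi=\mu=1/8$. The $k$th alternative has
\[
f_k=1+\delta v_k(z),\qquad \varphi_k=\frac{f_k}{8(1+\delta^2)},\qquad \mu=\frac18 .
\]
Here $T\varphi_k=1/8$, and the source condition holds with $\psi=(1+\delta^2)^{-\beta-1}/8$. The separation is of order $\delta h^{-p/2}\asymp\epsilon_n^{2a_t}$. By orthonormality of the $v_k$, the $\chi^2$ divergence of the mixture from the single model is $\{(1+\delta^2)^n-1\}/J\leq n^{c^2}/J$. It tends to zero for small $c$.

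Next let $\sigma^{2\beta+2}=\epsilon_n$, $h=h_\sigma$, and $u_k(w)=\sqrt2\cos(2\pi kw_1)$. All models now have the density
\[
f=1+c\sigma\sum_{k=1}^Jv_k(z)u_k(w).
\]
The $v_k$ have disjoint supports and the frequencies are $O(1/h)$, so $f-1$ has $s$-H\"older norm $O(c)$. We have $Tv_k=c\sigma u_k$ and $T^*u_k=c\sigma v_k$. The single model has $\varphi=\mu=0$. The $k$th alternative has $\psi=u_k$, $\varphi_k=(c\sigma)^{2\beta+1}v_k$, and $\mu=(c\sigma)^{2\beta+2}u_k$. The $\chi^2$ divergence is $\{(1+(c\sigma)^{4\beta+4})^n-1\}/J$, which again tends to zero. By Eq.~\ref{eq:height}, the separation is of order $\epsilon_n^{2\eta/(2\beta+2)}$. Apply Lemma~\ref{lem:test} to both constructions.
\end{proof}

The remaining parts use the following form of the information-percolation bound of \cite{ab} and \cite{pw}. Their argument is reproduced in Section~\ref{app:tech}.

\begin{lemma}\label{lem:perc}
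In a finite graph, let the root have label $1$ and let the other vertices have independent uniform labels in $\{-1,1\}$. Let $\theta$ be one of these labels. Given the labels, each edge $e$ carries an independent observation with density $p_{e,+}$ or $p_{e,-}$, according to the product of the labels at its ends. Let $\mathrm{TV}$ be the distance between the laws of the observations given $\theta=1$ and given $\theta=-1$. Declare the edges open independently, with probabilities $\pi_e=1\wedge\int(\sqrt{p_{e,+}}-\sqrt{p_{e,-}})^2$. Then $\mathrm{TV}^2$ is at most the probability that an open path joins the root to the vertex of $\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)--(iv)]
\emph{Common setup.} For a fixed integer $\Lambda$, cut $[0,1]^p$ and $[0,1]^q$ along the first coordinate into equal slabs numbered $0,\dots,\Lambda+1$. The functions $v_l(z)$ and $u_l(w)$ will be supported in the slabs numbered $l$. The function $v_0$ is a bump of scale $h_\sigma$. Each of the others is of one of two kinds. A \emph{fixed} function is one bump of constant scale. A \emph{layer of scale $h$} is $J^{-1/2}\sum_{i=1}^J\xi_i\phi_i$, where the $\phi_i$ are $J\asymp h^{-d}$ disjoint bumps of scale $h$, $d$ is the dimension, and the $\xi_i$ are independent uniform signs. A layer has unit norm, is uniformly bounded, and has $s$-H\"older norm $O(h^{-s})$.

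We will have $f=1$ when $z$ is in the last slab. Set $\mu=(\Lambda+2)r(w)$ there, with $r=T\varphi$, and $\mu=0$ elsewhere. The two priors correspond to $\theta=\pm1$. On the support of $v_0$, the function $\varphi$ will equal $\theta v_0$ times a nonrandom number of absolute value $\asymp\sigma^{2\beta+1}$. So the separation is of order $\sigma^{2\eta}$, and it remains to bound $\mathrm{TV}$.

Replace $n$ by an independent Poisson sample size with mean $2n$. This size is at least $n$ with probability at least $1/2$, so the original distance is at most twice the new one. The data now form a Poisson process with intensity $nf(z,w)(1+y\mu(z,w))$. Its restrictions to disjoint regions are independent. The squared Hellinger distance between two Poisson processes is at most that between their intensities.

We apply Lemma~\ref{lem:perc} with the signs $\xi_i$ and $\theta$ as labels. Consider a term $x\,v(z)u(w)$ of $f$, where $v$ and $u$ are layers of sizes $J$ and $J'$. It gives one edge for each pair of bumps. The observation on that edge is the process on the product of their cubes, and
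\begin{equation}\label{eq:edge}
\pi_e\lesssim\frac{nx^2}{JJ'}.
\end{equation}
If one factor is fixed, it counts as a layer of size one. Its vertex is the root, or the vertex of $\theta$ if the term is multiplied by $\theta$. The function $\mu$ is treated in the same way, with the last slab in place of a fixed function. Regions whose intensity does not depend on the labels can be ignored.

\emph{Part (ii).} For any $\Lambda$, define
\begin{equation}\label{eq:chain}
f=1+c\sigma\Big\{v_0u_0+\sum_{l=1}^\Lambda v_l(u_l-u_{l-1})\Big\},\qquad \varphi=\theta c'\sigma^{2\beta+1}\sum_{l=0}^\Lambda v_l .
\end{equation}
The sum telescopes under $T$, so $r=\theta cc'\sigma^{2\beta+2}u_\Lambda$. From the span of the $v_l$ to the span of the $u_l$, the operator $T$ is $c\sigma$ times a fixed invertible matrix. Thus the source condition holds for small $c'$.

Take $\Lambda=1$. Let $u_0$ and $v_1$ be fixed, and let $u_1$ be a layer of scale $\sigma^{1/s}$, whose size is $J_w\asymp\sigma^{-2B}$. There are $J_w$ paths from the root to $\theta$, each with two edges. By Eq.~\ref{eq:edge},
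\[
\mathrm{TV}^2\lesssim J_w\cdot\frac{n\sigma^2}{J_w}\cdot\frac{n\sigma^{4\beta+4}}{J_w}\asymp(n\sigma^{2\kappa_1})^2 .
\]
Take $\sigma^2$ to be a small multiple of $n^{-1/\kappa_1}$ and apply Lemma~\ref{lem:test}.

\emph{Part (iii).} Take $\Lambda=2$ and $\tau=\sigma^{\beta+1}$. Let $u_0,u_1,v_2$ be fixed, and let $v_1$ be a layer of scale $\tau^{1/s}$, whose size is $J_z\asymp\tau^{-2A}$. Put
\[
f=1+c\left\{(\sigma v_0+\tau v_1)u_0+(v_2+\theta\tau v_1)u_1\right\}.
\]
On the span of $u_0,u_1$, the operator $TT^*$ has the matrix
\[
L=c^2\begin{pmatrix}\sigma^2+\tau^2&\theta\tau^2\\ \theta\tau^2&1+\tau^2\end{pmatrix}.
\]
Its eigenvalues are of orders $1$ and $\sigma^2$. The unit eigenvector of the smaller one has $u_1$-coordinate $O(\tau^2)$. Let $r=c'u_1$ and $\varphi=T^*L^{-1}r$. The source condition holds with $\psi=L^{-\beta-1}r$, since $\|\psi\|\lesssim c'(1+\tau^2\sigma^{-2\beta-2})\lesssim c'$. It follows that $\varphi$ has $s$-H\"older norm $O(c')$. On the support of $v_0$ we have $\varphi=-\theta c'c^3\sigma\tau^2v_0/\det L$, and $\sigma\tau^2/\det L\asymp\sigma^{2\beta+1}$, as required. There are $J_z$ paths with two edges each, so
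\[
\mathrm{TV}^2\lesssim J_z(n\tau^2/J_z)^2\asymp(n\sigma^{2\kappa_2})^2 .
\]
Take $\sigma^2$ to be a small multiple of $n^{-1/\kappa_2}$.

\emph{Part (iv).} Fix $\delta>0$, take $\Lambda\geq1/\delta$, and define $\sigma$ by $n\sigma^{2\kappa_3}=n^{-\delta}$. Use Eq.~\ref{eq:chain} with $u_0$ fixed and with all $v_l,u_l$, $l\geq1$, layers of scale $\sigma^{1/s}$. Their sizes are $J_z\asymp\sigma^{-2A}$ and $J_w\asymp\sigma^{-2B}$. Since $t=s$, we have $\varphi\in C^t_M$. The edges join consecutive members of the list
\[
\text{root},\;v_1,\;u_1,\;v_2,\;\dots,\;v_\Lambda,\;u_\Lambda,\;\theta .
\]
A self-avoiding path from the root to $\theta$ has $2k$ interior vertices for some $k\geq\Lambda$, alternating between $v$-layers and $u$-layers. There are at most $(4J_zJ_w)^k$ such paths. By Eq.~\ref{eq:edge}, each is open with probability at most $(Cn\sigma^2)^{2k+1}(J_zJ_w)^{-2k}$. Since $n^2\sigma^4/(J_zJ_w)\asymp(n\sigma^{2\kappa_3})^2=n^{-2\delta}$,
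\[
\mathrm{TV}^2\lesssim n\sum_{k\geq\Lambda}(C'n^{-2\delta})^k\to0 .
\]
Hence $R_n(\Pc_0)\gtrsim n^{-(1+\delta)\eta/\kappa_3}$ for every $\delta>0$.
\end{proof}

\section{Optimal diameters}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R_n(\Pc_0)\leq R_n(\Pc)$, it is enough to combine Theorems~\ref{thm:upper} and \ref{thm:lower}.

(i) The condition $s\geq s_*$ means $B\leq1$ and $A+B\leq2$. Take $\kappa=2\beta+2$. Assumption~\ref{as:tuning}(i) holds because $A<2$. Part (ii) of the assumption holds because $2\bu B\leq2\bu<2\beta+1$ and
\[
A/2+\bu B\leq1+(\bu-1/2)B\leq\bu+1/2<2\beta+1 .
\]
For part (iii), if $\beta\geq1/2$ then $\bu B\leq\beta$, and if $\beta<1/2$ then $1+2\beta A\leq1+4\beta<\kappa$. Thus $R_n\asymp\rho_n$.

If $s<s_*$, then $B>1$ or $A+B>2$. For $t=s$ and small $\beta$ we then have $\kappa_1\vee\kappa_3>2\beta+2$ and $\eta/(2\beta+2)<a_s$. Apply Theorem~\ref{thm:lower}(ii) and (iv).

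(ii) Here $\bu=1/2$. If $s>q/(4\beta+2)$, then $A\leq B<2\beta+1\leq2$, and $\kappa=2\beta+2$ satisfies Assumption~\ref{as:tuning}. If $s<q/(4\beta+2)$, then $\kappa_1>2\beta+2$. For large $t$ we have $\eta=(2\beta+1)a_t$, so $\eta/(2\beta+2)<a_t$. Apply Theorem~\ref{thm:lower}(ii).

(iii) Here $B\leq A$, $\eta=\beta+a_s$, and $\eta/a_s=1+2\beta(1+A)$. Put
\[
\kappa_*=\max\{\eta/a_s,\;2\beta+2,\;\kappa_2,\;\kappa_3\}.
\]
The claimed limit is $\eta/\kappa_*$, and Theorem~\ref{thm:lower} gives $R_n\geq n^{-\eta/\kappa_*-o(1)}$. Every $\kappa>\kappa_*$ satisfies parts (i) and (iii) of Assumption~\ref{as:tuning}. The two bounds in part (ii) are at most $\kappa_3$ if $\beta\leq1/2$, and at most $1+2\beta A$ otherwise. So Theorem~\ref{thm:upper} applies, and we let $\kappa$ decrease to $\kappa_*$.

For $p=q$ we have $\kappa_3=1+A=1/(2a_s)$, and $\kappa_2$ can be dropped. Indeed, $\kappa_2\leq2\beta+2$ if $A\leq2$. Otherwise $\kappa_2\leq\frac23(\beta+1)(1+A)\leq(1\vee2\beta)(1+A)\leq\kappa_3\vee(\eta/a_s)$.
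\end{proof}

\section{Technical lemmas}\label{app:tech}
The following inequality is standard in regularization theory.

\begin{lemma}\label{lem:lip}
If $L$ and $S$ are nonnegative operators of norm at most $M^2$ and $\beta\geq1$, then $\|L^\beta-S^\beta\|\lesssim\|L-S\|$.
\end{lemma}
\begin{proof}
The identity $L^\beta-S^\beta=L(L^{\beta-1}-S^{\beta-1})+(L-S)S^{\beta-1}$ reduces the claim to $1<\beta<2$. In that case $x^\beta$ is a constant multiple of $\int_0^\infty x^2(x+y)^{-1}y^{\beta-2}\dx y$. Moreover,
\[
L^2(L+y)^{-1}-S^2(S+y)^{-1}=(L-S)-y(L+y)^{-1}(L-S)\,y(S+y)^{-1}.
\]
The right side has norm at most $2(1\wedge M^2/y)\|L-S\|$, which is integrable against $y^{\beta-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Let $L=TT^*$, so that $\varphi=T^*L^\beta\psi$. Put $F_\nu(x)=\{\alpha/(\alpha+x)\}^\nu$ and $g_\nu(x)=\{1-F_\nu(x)\}/x$. Then $0\leq g_\nu(x)\leq\nu/(\alpha+x)$, and
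\[
\chi_\nu=g_\nu(S)QT\varphi,\qquad \varphi-T^*\chi_m=F_m(T^*QT)\varphi .
\]
We use $\|(I-Q)T\|\lesssim\alpha^{\bu}\leq\alpha^{1/2}$ and the moment inequality $\|L^ax\|\leq\|L^bx\|^{a/b}\|x\|^{1-a/b}$ for $0<a\leq b$. In particular,
\begin{equation}\label{eq:moment}
\|L^\beta x\|\lesssim\|L^{\bl}x\|\leq\|T^*x\|^{2\bl}\|x\|^{1-2\bl}.
\end{equation}

For the first claim, write $\lambda=\lambda(\ell)$, $y=F_m(T^*QT)\ell$, $x=QTy$, and $x'=(I-Q)Ty$. Then
\[
|\langle\ell,\varphi-T^*\chi_m\rangle|=|\langle L^\beta Ty,\psi\rangle|\leq M\left(\|L^\beta x\|+\|L^\beta x'\|\right).
\]
We have $\|x'\|\lesssim\alpha^{1/2}\|\ell\|$. Also $y=\ell-T^*Qg_m(S)QT\ell$ and $\|T^*Qg_m(S)\|\lesssim\alpha^{-1/2}$, so $\|x'\|\lesssim\|T\ell\|$. Thus $\|x'\|\lesssim\lambda$ and $\|T^*x'\|\lesssim\alpha^{\bu}\lambda$. Eq.~\ref{eq:moment} gives $\|L^\beta x'\|\lesssim\alpha^\beta\lambda$.

Next, $x=F_m(S)QT\ell$. By the spectral theorem, $\|S^ax\|\leq\alpha^a\lambda$ for $0\leq a\leq m-1/2$. If $\beta\leq1$, use $Lx=Sx+(I-Q)TT^*x$ and $\|T^*x\|=\|S^{1/2}x\|$. These give $\|Lx\|\lesssim\alpha\lambda$, and the moment inequality gives $\|L^\beta x\|\lesssim\alpha^\beta\lambda$. If $\beta>1$, then $\|L-S\|\lesssim\alpha^\beta$, and Lemma~\ref{lem:lip} gives
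\[
\|L^\beta x\|\lesssim\|S^\beta x\|+\alpha^\beta\|x\|\lesssim\alpha^\beta\lambda .
\]

For the second claim, let $v$ be a unit vector in the range of $D_k$. Then $\langle v,\chi_\nu\rangle=\langle L^\beta x,\psi\rangle$, where now
\[
x=Lg_\nu(S)v=Sg_\nu(S)v+(I-Q)TT^*g_\nu(S)v .
\]
This gives $\|x\|\lesssim1+\alpha^{1/2}\|S^{1/2}g_\nu(S)\|\lesssim1$ and
\[
\|T^*x\|\lesssim\|Sg_\nu(S)S^{1/2}v\|+\alpha\|g_\nu(S)S^{1/2}v\|\lesssim\|T^*v\|\lesssim2^{-sk}.
\]
Eq.~\ref{eq:moment} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perc}]
Let $\hat\theta$ be the conditional mean of $\theta$ given the observations. Then $\mathrm{TV}=\E|\hat\theta|$, so $\mathrm{TV}^2\leq\E\hat\theta^2$.

Fix an edge $e$. Let $X$ be its observation, $\zeta$ the product of its labels, and $O$ the other observations. Write $\E[\theta|O,\zeta]=g_0(O)+g_1(O)\zeta$ and $\pi=\Pr(\zeta=1|O)$. Since $X$ is independent of $(\theta,O)$ given $\zeta$, Bayes' formula gives
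\[
\Var(\hat\theta|O)=g_1(O)^2\,\Var(\zeta|O)\int\frac{\pi(1-\pi)(p_{e,+}-p_{e,-})^2}{\pi p_{e,+}+(1-\pi)p_{e,-}} .
\]
The integral is at most $1$. It is also at most $\int(\sqrt{p_{e,+}}-\sqrt{p_{e,-}})^2$, because $\pi(1-\pi)(\sqrt a+\sqrt b)^2\leq\pi a+(1-\pi)b$. Now replace $X$ by an observation that reveals $\zeta$ with probability $\pi_e$ and reveals nothing otherwise. The integral becomes $\pi_e$, so $\E\hat\theta^2$ does not decrease.

Make this replacement on every edge in turn, and call the revealed edges open. If the vertex of $\theta$ is not joined to the root, flipping all labels in its open cluster leaves the observations unchanged. Hence $\hat\theta=0$ on that event, and the bound follows from $|\hat\theta|\leq1$.
\end{proof}

\end{document}
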